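\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thmclass}{Theorem~\ref{classification}}
\newtheorem*{thmuniq}{Theorem~\ref{uniqueness}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exm}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\fN}{\mathfrak N}
\newcommand{\DS}{Z_{\mathrm{GDS}}}
\newcommand{\ZP}{Z_{\mathrm{Pin}}}
\newcommand{\Zcl}{Z^{\mathrm{cl}}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\id}{\mathrm{id}}
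\newcommand{\ve}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Uniqueness of the low-energy TQFT of the GDS model]{Uniqueness of the low-energy TQFT of the generalized double semion model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debray constructed a topological quantum field theory (TQFT) $\DS$ whose state spaces are the spaces of ground states of the generalized double semion (GDS) model of Freedman and Hastings, and left open whether the lattice model determines this theory. We show that it does, in every spacetime dimension $n\ge 3$. A TQFT whose state spaces agree with the ground states as representations of the involutions of the lattice is isomorphic to $\DS$, up to an Euler term when $n$ is even. We also find all TQFTs which merely have the right ground state degeneracies. Up to Euler terms they form an explicit list of $\Z/2$-gauge-gravity theories, together with one further theory in dimension $4$, which sums over pin$^-$ structures. We do not assume that the TQFTs are unitary, semisimple or extended.
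\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gapped lattice model is expected to be described at low energy by a topological quantum field theory (TQFT). The lattice model directly provides only a small part of such a theory: a space of ground states for each closed spatial manifold, and the actions of symmetries on it. In the language of Atiyah~\cite{Ati}, these data give the partition functions of mapping tori. Physicists have conjectured that data of this kind characterize a topological phase~\cite{KW, WW}. But a TQFT assigns a linear map to every bordism, and most bordisms have no evident meaning on the lattice. So even after a TQFT with the right state spaces has been found, it remains to decide whether it is the only one.

In this paper, we settle this question for the generalized double semion (GDS) model of Freedman-Hastings~\cite{FH}. Let $n$ be the spacetime dimension. Each class $\omega\in H^n(B\mathrm O\times B\Z/2;\Z/2)$ is the Lagrangian of a $\Z/2$-gauge-gravity theory $Z_\omega\colon\mathsf{Bord}_n\to\mathsf{Vect}_\C$ of unoriented manifolds. Let $\alpha$ generate $H^1(B\Z/2;\Z/2)$, let $w$ be the total Stiefel-Whitney class, and let $\beta$ be the degree-$n$ part of $w\alpha/(1+\alpha)$. The main theorem of Debray~\cite{Deb} is that $\DS:=Z_\beta$ \emph{captures the ground states} of the GDS model: for each closed $(n-1)$-manifold $M$, the space of ground states on $M$ is isomorphic to $\DS(M)$. Debray also compares mapping class group actions. He observes that other TQFTs capture the same ground states, and leaves open how the lattice could distinguish them or determine partition functions beyond mapping tori~\cite[\S\S4.2, 4.3]{Deb}.

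Our first theorem lists all TQFTs which capture the ground states. We write $\Eu_\lambda$ for the Euler theory, with partition function $\lambda^{\chi}$; it is trivial when $n$ is odd. For $n=4$, we write $\ZP$ for the theory which counts pin$^-$ structures.

\begin{thmclass}
Let $n\ge 3$. A TQFT $Z$ captures the ground states of the GDS model if and only if, for some $\lambda\in\C^\times$, either
\begin{enumerate}
\item $Z\cong Z_{\beta+\eta}\otimes\Eu_\lambda$, where $\eta$ is a polynomial in $\alpha^2$ and the Stiefel-Whitney classes, or
\item $n=4$ and $Z\cong\ZP\otimes\Eu_\lambda$.
\end{enumerate}
\end{thmclass}

For $n=3$ this list consists of $\DS$ alone, and the degeneracies on five surfaces suffice to identify it (Theorem~\ref{dim3}). In general, the ambiguity is removed by the symmetries of the lattice. These act on the ground states by permuting the spins, so no choices are needed to define their action.

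\begin{thmuniq}
Let $n\ge 3$. For a TQFT $Z$, the following are equivalent.
\begin{enumerate}
\item $Z$ captures the ground states of the GDS model equivariantly for each involution of the lattice.
\item $Z$ captures them equivariantly for each finite group of symmetries of the lattice.
\item For each closed $(n-1)$-manifold $M$, the representations $Z(M)$ and $\DS(M)$ of the mapping class group of $M$ are isomorphic.
\item $Z\cong\DS\otimes\Eu_\lambda$ for some $\lambda\in\C^\times$.
\end{enumerate}
\end{thmuniq}

Thus the lattice model determines its TQFT on all bordisms: exactly when $n$ is odd, and up to the number $\lambda=Z(\RP^n)$ when $n$ is even. Both theorems fail for $n=2$ (Example~\ref{dim2}). The second also corrects a remark in~\cite{Deb} (Example~\ref{correction}).

In \S\ref{lattice}, we compute the traces of lattice symmetries on the ground states. In \S\ref{gauge}, we review gauge-gravity theories and show that the ones we need are determined, among all TQFTs, by their partition functions. In \S\ref{lines}, we show that the degeneracies alone force the line operators of an unknown TQFT to form a commutative Hopf algebra of dimension $4$. In \S\ref{limits}, we use this algebra to recover a gauge field, show by surgery that its action is a bordism invariant, and prove the main theorems. In \S\ref{calcs}, we give some examples.

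Several earlier results are close to ours. Fidkowski-Haah-Hastings-Tantivasadakarn~\cite{FHHT} interpret the terms of $\beta$ on the lattice. Schommer-Pries~\cite{SP}, and Freed-Teleman in work described there, detect invertibility of an extended TQFT from its values on a few manifolds; our use of handle cancellation comes from their arguments. Reutter-Schommer-Pries~\cite{RSP} show that, in a range of dimensions, finite path integral theories are distinguished from one another by their partition functions, and McNamara-Wang~\cite{MW} reconstruct unitary theories from their partition functions. Here, only the values on certain mapping tori are given, and the unknown theory is not assumed to be of either kind. The appearance of a gauge theory with a bosonic or fermionic charge is what the higher-categorical classification of topological orders predicts~\cite{LKW, JF}, but that classification starts from categories of excitations, which a nonextended TQFT does not supply. Finally, Del Zotto-Gadde-Putrov~\cite{DGP} extract partition functions from multipartite entanglement of ground states, assuming a conjecture on its form.

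\section{The GDS model and its symmetries}\label{lattice}

Throughout, $n\ge 3$ unless stated otherwise. Manifolds are smooth and unoriented, and (co)homology has $\Z/2$ coefficients. A TQFT is a symmetric monoidal functor $Z\colon\mathsf{Bord}_n\to\mathsf{Vect}_\C$. A compact $n$-manifold $W$ defines a vector $Z(W)\in Z(\partial W)$. The cylinder defines a nondegenerate symmetric bilinear form $\ang{-,-}$ on each state space, and gluing corresponds to contraction with this form. If $M_f$ is the mapping torus of a diffeomorphism $f$ of $M$, then $Z(M_f)$ is the trace of $f$ on $Z(M)$. We write $\xi$ for the generator of $H^1(S^1)$ and its pullbacks, and $K$ for the Klein bottle. The identity counts as an involution.

Let $\Pi$ be a smooth triangulation of a closed $(n-1)$-manifold $M$. The GDS Hamiltonian acts on functions on the simplicial $1$-cochains of $\Pi$. We need only its kernel, which consists of functions supported on cocycles. For a cocycle $s$ and a vertex $v$, put
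\begin{equation}\label{sign}
\sigma(v,s):=(-1)^{\#\{e\ni v\,:\,s|_e=0\}},\qquad (U_v\psi)(s):=\sigma(v,s)\,\psi(s+\delta v),
\end{equation}
where $e$ runs over all simplices containing $v$, including $v$ itself. This is the GDS sign of~\cite[\S2.2]{Deb}, because the simplices $e\ne v$ counted here correspond to those of the subcomplex $Y_v$ of the link used there. On functions of cocycles, the $U_v$ are commuting involutions~\cite[Lemmas 4.1, 4.2]{FH}. The space of ground states $\cG(M,\Pi)$ is their common fixed space~\cite[\S4.2]{Deb}.

A \emph{symmetry of the lattice} is a diffeomorphism $f$ of $M$ which acts simplicially on $\Pi$. It acts on $\cG(M,\Pi)$ by $(f\psi)(s)=\psi(f^*s)$.

\begin{defn}
A TQFT $Z$ \emph{captures the ground states} if $Z(M)\cong\cG(M,\Pi)$ for all $(M,\Pi)$. It does so \emph{equivariantly} for a finite group of symmetries of $(M,\Pi)$ if the two spaces are isomorphic as representations of that group.
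\end{defn}

The case $f=\id$ of the next formula recovers Debray's theorem. The idea of counting cells of a domain wall comes from~\cite{FH, Deb}.

\begin{prop}\label{trace}
For each symmetry $f$ of $(M,\Pi)$,
\[
\tr\bigl(f\mid\cG(M,\Pi)\bigr)=\frac1{|H^0(M_f)|}\sum_{a\in H^1(M_f)}(-1)^{\ang{w(M_f)\,a/(1+a),\,[M_f]}}.
\]
\end{prop}

\begin{proof}
Order the vertices as $v_1,\dots,v_m$. For a $0$-cochain $t$ and a $1$-cocycle $s$, put $s_0=s$, $s_i=s_{i-1}+t(v_i)\delta v_i$, and $\sigma(t,s)=\prod_{t(v_i)=1}\sigma(v_i,s_{i-1})$. The operator $2^{-m}\sum_t\prod_{t(v)=1}U_v$ projects onto the ground states. Hence the trace is $2^{-m}\sum\sigma(t,s)$, summed over the pairs with $f^*(s+\delta t)=s$. These pairs are the cellular $1$-cocycles on $M_f$ for the cell structure coming from $\Pi\times[0,1]$, and each class $a$ is represented by $2^m/|H^0(M_f)|$ of them. It remains to identify $\sigma(t,s)$ with the summand for $a$.

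Give $M\times[0,1]$ the standard triangulation determined by the ordering, with vertices $v_i$ at the bottom and $v_i'$ at the top. It contains a copy $\Pi_i$ of $\Pi$ on the vertices $v_1',\dots,v_i',v_{i+1},\dots,v_m$. There is a simplicial cocycle $\hat s$ with $\hat s|_{\Pi_i}=s_i$ and $\hat s(v_iv_i')=t(v_i)$, and it descends to $M_f$. The simplices not contained in the top come in pairs, indexed by an $i$ and a simplex $e\ni v_i$ of $\Pi$: the copy of $e$ in $\Pi_{i-1}$, and the cone on this copy with apex $v_i'$. If $t(v_i)=0$, then $\hat s$ vanishes on both or on neither. If $t(v_i)=1$, then $\hat s$ is nonzero on the cone, and vanishes on the copy exactly when $s_{i-1}|_e=0$. So $\sigma(t,s)=(-1)^\nu$, where $\nu$ is the number of simplices of $M_f$ on which $\hat s$ is nonzero.

The cocycle $\hat s$ defines a flat real line bundle, trivialized over the vertices. Let $\Sigma$ be the zero set of the piecewise linear section equal to $1$ at each vertex. This is a closed PL hypersurface dual to $a$, whose normal line bundle has first Stiefel-Whitney class $a|_\Sigma$. It meets each of the $\nu$ open simplices above in an open cell and misses the others. Therefore
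\[
\nu\equiv\chi(\Sigma)\equiv\ang{w(\Sigma),[\Sigma]}=\ang{w(M_f)\,a/(1+a),[M_f]}\pmod 2.
\]
Here the Stiefel-Whitney classes of the PL manifold $\Sigma$ are defined by Steenrod squares. The Whitney formula and the formula for $\chi$ hold as in the smooth case.
\end{proof}

\section{Gauge-gravity TQFTs}\label{gauge}

\subsection{The theories}
Let $\fN_*$ be the unoriented bordism ring, and let $N_m:=\fN_m(B\Z/2)$ be the bordism group of pairs $(W,a)$ with $a\in H^1(W)$. A class $\omega\in H^m(B\mathrm O\times B\Z/2)$ defines a character $z_\omega(W,a):=(-1)^{\ang{\omega(W,a),[W]}}$ of $N_m$, and every character arises in this way~\cite{CF64}. We view $\omega$ as a polynomial in $\alpha$ and write $\dot\omega$ for its derivative. Since $\xi^2=0$, on a mapping torus we have
\begin{equation}\label{transgression}
z_\omega(M_f,a+\xi)=z_\omega(M_f,a)\,z_{\dot\omega}(M,a|_M).
\end{equation}

For $m=n$ there is an invertible TQFT $\Zcl_\omega$ of manifolds with a principal $\Z/2$-bundle whose partition function is $z_\omega$. The theory $Z_\omega$ is obtained from it by the finite path integral~\cite[\S3]{Deb}, \cite[\S3]{FHLT}. For closed $W$,
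\begin{equation}\label{partition}
Z_\omega(W)=\frac1{|H^0(W)|}\sum_{a\in H^1(W)}z_\omega(W,a).
\end{equation}
For connected $M$, the space $Z_\omega(M)$ is the orthogonal direct sum of the lines $\Zcl_\omega(M,b)$ over the \emph{permitted} classes $b\in H^1(M)$, meaning those with $z_{\dot\omega}(M,b)=1$. In particular, $b$ is permitted if $(M,b)$ bounds.

For the GDS Lagrangian, $\dot\beta$ is the degree-$(n-1)$ part of $w/(1+\alpha)^2$. Also $z_\beta(W,a)=(-1)^{\chi(\Sigma)}$ for a hypersurface $\Sigma$ dual to $a$. So for even $n$ we have $z_\beta=1$, and every class is permitted. Proposition~\ref{trace} says that
\begin{equation}\label{traceZ}
\tr\bigl(f\mid\cG(M,\Pi)\bigr)=\DS(M_f).
\end{equation}

The Euler theory $\Eu_\lambda$ assigns $\C$ to each object and $\lambda^{\chi(W,M_0)}$ to a bordism $W\colon M_0\to M_1$. For odd $n$ the exponent is $(\chi(M_1)-\chi(M_0))/2$, so the theory is isomorphic to the trivial one.

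For $n=4$, let $\ZP$ be the finite path integral of the trivial theory over pin$^-$ structures~\cite{FHLT, RSP}. Its state space on $M$ is the space of functions on isomorphism classes of pin$^-$ structures. Its value on a closed $W$ is the number of such classes divided by $|H^0(W)|$. The obstruction to a pin$^-$ structure is $w_2+w_1^2$, and when it vanishes the classes form an $H^1$-torsor. It vanishes on all $3$-manifolds, so $\ZP$ captures the ground states of the GDS model. We will use that $\Omega_3^{\mathrm{Pin}^-}=\Omega_4^{\mathrm{Pin}^-}=0$~\cite{KT}.

\subsection{Bordism generators}
We use two classical theorems. First, $\fN_*$ is a polynomial ring over $\Z/2$ with one generator in each degree $m\ne 2^k-1$, and a manifold can serve as a generator if its characteristic number $s_m$ is nonzero~\cite{Tho}. Second, any family of closed connected $k$-manifolds $(R_k,a_k)$, $k\ge0$, with $a_k^k\ne0$ is a basis of $N_*$ over $\fN_*$~\cite{CF64}.

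Conner-Floyd~\cite{CF65} determined which bordism classes fiber over the circle. We need some control over the monodromy, which we get from projective bundles studied by Stong~\cite{Sto}.

\begin{lem}\label{generators}
For each $m\ge4$ with $m\ne2^k-1$, the generator of $\fN_*$ in degree $m$ can be taken to be the mapping torus $Q_m$ of an involution of a connected manifold. For odd $m$, the involution can be chosen to have a nonempty fixed set of codimension at least $2$.
\end{lem}

\begin{proof}
For $1\le p\le m-3$, let $Q_m$ be the projectivization of $L_1\oplus L_2\oplus\R^{m-p-2}$ over $\RP^1\times\RP^p$, where $L_1$ and $L_2$ are the tautological bundles of the factors. Let $\xi$, $\zeta$ and $y$ be the first Stiefel-Whitney classes of $L_1$, $L_2$ and the tautological bundle of $Q_m$. The relation $(y+\xi)(y+\zeta)y^{m-p-2}=0$ gives $\ang{\xi^i\zeta^jy^{m-i-j},[Q_m]}=1$ for $i\le1$ and $j\le p$. Hence, modulo $2$,
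\[
s_m(Q_m)=\ang{(y+\xi)^m+(y+\zeta)^m+(m-p)y^m,[Q_m]}=(1+m)+\sum_{j\le p}\binom mj+(m-p)=1+p+\binom{m-1}p.
\]
For even $m$, take $p=1$. For $m=2l+1$, the number $l+1$ is not a power of $2$, so $\binom l{l'}$ is even for some $0<l'<l$; take $p=2l'$. In both cases $s_m\ne0$.

The fiber of $Q_m\to\RP^1$ is $\mathbb P(\R\oplus L_2\oplus\R^{m-p-2})$, and the monodromy is $-1$ on the first summand. For odd $m$, compose it with the map induced on $(\RP^p,L_2)$ by a rotation through $\pi$ in a $2$-plane of $\R^{p+1}$. The result is an involution isotopic to the monodromy. Its fixed set is nonempty and lies over $\RP^1\sqcup\RP^{p-2}$. It acts nontrivially on each fiber there, since it has opposite signs on the first and last summands. So the fixed set has codimension at least $2$.
\end{proof}

\subsection{Partition functions determine the theory}
The use of orthogonal invariant theory in the next proof is familiar from the study of partition functions of graphs; see~\cite{Sch}.

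\begin{prop}\label{rigid}
Suppose that $n\ge4$ and $\omega$ is arbitrary, or that $n=3$ and $\omega=\beta$. If $Z$ is a TQFT with $Z(W)=Z_\omega(W)$ for all closed $W$, then $Z\cong Z_\omega$.
\end{prop}

\begin{proof}
Choose one closed connected $(n-1)$-manifold $M$ of each diffeomorphism type. As $\dim Z(M)=Z(S^1\times M)$, we may identify $Z(M)$ isometrically with $Z_\omega(M)$. We must find orthogonal maps $g_M$ which together carry $Z_\omega(W)$ to $Z(W)$, for every compact $W$ whose boundary is identified with a disjoint union of the chosen manifolds.

Fix a finite set $S$ of the manifolds $M$, and a finite set $\cW$ of such $W$ with boundary components in $S$. The group $O:=\prod_{M\in S}\mathrm O(Z_\omega(M))$ acts on $\bigoplus_{W\in\cW}Z_\omega(\partial W)$, and the two theories define points $p_\omega$ and $p$ of this representation. By the first fundamental theorem for orthogonal groups~\cite{Wey}, the invariant polynomials are spanned by complete contractions. These evaluate to partition functions of closed manifolds, so they agree on $p_\omega$ and $p$. Therefore the closures of the two orbits meet~\cite[\S1.2]{MFK}.

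\emph{The orbit of $p_\omega$ is closed.} Call a vector in one of the lines of $\Zcl_\omega$ real if its square is nonnegative. The square of $\Zcl_\omega(W,P)$ is the value of $z_\omega$ on the double of $(W,P)$. The double bounds, so the square is $1$. All weights in the finite path integral are positive. Thus the spaces $Z_\omega(M)$ have positive definite real forms in which all the vectors $Z_\omega(W)$ are real. For the associated Hermitian norm, $p_\omega$ is a critical point of the norm on its orbit, because real skew-symmetric operators move it orthogonally to itself. By Kempf-Ness~\cite{KN}, the orbit is closed.

\emph{After enlarging $S$ and $\cW$, the stabilizer of $p_\omega$ is finite.} Let $D_0$ and $D_1$ be the two $(n-1)$-disc bundles over the circle, with $D_0$ the trivial one. The spaces $Z_\omega(\partial D_i)$ are algebras under fusion of parallel tubes; see \S\ref{insertions}. They are commutative: for $i=0$ the tubes can be exchanged, and for $i=1$ the algebra has dimension $2$. Weighting the sum which defines $Z_\omega(D_i)$ by the holonomy around the core gives the Wilson line $\ell_i$, with $\ell_i^2=1$. Inserting $\ell_i$ along a loop $\gamma$ in the middle of $M\times[0,1]$ gives the operator which multiplies the line $\Zcl_\omega(M,b)$ by $(-1)^{b(\gamma)}$.

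Add the $\partial D_i$ to $S$, and add the multiplication bordisms to $\cW$. For each $M\in S$, also add the cylinders with a tube around $\gamma$ removed, for $\gamma$ in a basis of $H_1(M)$. A finite-dimensional commutative algebra has finitely many square roots of $1$, so a subgroup of finite index in the stabilizer fixes $\ell_0$ and $\ell_1$. This subgroup commutes with the operators just described. It therefore preserves each line $\Zcl_\omega(M,b)$, and acts on it by a sign.

Now $Op_\omega$ lies in the closure of $Op$ and has dimension $\dim O$. The other orbits in that closure have smaller dimension than $Op$, so $Op_\omega=Op$. Thus the set of $g\in O$ with $gp_\omega=p$ is finite and nonempty. The inverse limit of these sets over all sufficiently large $(S,\cW)$ is nonempty, and any element of it is the required isomorphism.
\end{proof}

\section{Line operators}\label{lines}

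In this section, $Z$ is a TQFT which captures the ground states. By \eqref{traceZ}, $\dim Z(M)=\dim\DS(M)$. Counting permitted classes gives the following facts, which are all that we use here.
\begin{itemize}
\item If $n\ge4$, then $Z(M)\ne0$ for every connected $M$ which bounds. The state spaces of $S^{n-1}$ and of $S^k\times S^{n-1-k}$, $2\le k\le n-3$, have dimension $1$. The state space of the boundary of an $n$-ball with $g$ $1$-handles attached has dimension $2^g$.
\item If $n=3$, then $\dot\beta=w_2+\alpha^2$, and the state spaces of $S^2$, $\RP^2$, $K$, $T^2$ and the orientable surface of genus $2$ have dimensions $1$, $1$, $2$, $4$ and $16$.
\end{itemize}

\subsection{Insertions}\label{insertions}
Let $X$ be a compact codimension-zero submanifold of the interior of $W$. To \emph{insert} $x\in Z(\partial X)$ is to apply the bordism $\overline{W\setminus X}$ to $x$. Inserting $Z(X)$ changes nothing. In particular, $Z(X)\ne0$ if $X$ embeds in a cylinder $M\times[0,1]$ with $Z(M)\ne0$. So $Z(D^n)$ spans $Z(S^{n-1})$. It follows that $c:=Z(S^n)$ is nonzero and that
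\begin{equation}\label{connectsum}
Z(W\#W')=c^{-1}Z(W)Z(W'),
\end{equation}
also in the presence of insertions away from the connected sum. A reflection fixes $Z(D^n)$, so both linear $S^{n-1}$-bundles over $S^1$ have partition function $1$.

Let $r$ reflect the last coordinate of $\R^{n-1}$. For $i\in\Z/2$, let $V_i\to S^1$ be the quotient of $\R\times\R^{n-1}$ by $(t+1,v)\sim(t,r^iv)$, and put $A_i:=Z(S(V_i))$. A \emph{loop of type $i$} in $W$ is an embedding $\gamma$ of $D(V_i)$ in the interior of $W$. We write $x_\gamma$ for the insertion of $x\in A_i$ along $\gamma$, and $Z(W;x_\gamma y_{\gamma'}\cdots)$ for the result of several disjoint insertions. Insertions are invariant under isotopy.

Two loops with the same core differ, up to isotopy, by a bundle automorphism of $V_i$ covering a diffeomorphism of $S^1$. We call these automorphisms \emph{reparametrizations}. Up to isotopy they are generated by $r$, by $\kappa(t,v):=(-t,v)$, and by the twist $\tau(t,v):=(t,R_tv)$. Here $R$ generates $\pi_1\mathrm{SO}(n-1)$ and is supported in a short interval. On $V_1$, the map $r$ is isotopic to the identity. The mapping torus of $r$ on $S(V_0)$ is $S^1\times S(V_1)$, so
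\begin{equation}\label{tracer}
\tr(r\mid A_0)=\dim A_1=2.
\end{equation}
If $n\ge4$, then $\dim A_0=2$, so $r$ acts trivially on both $A_0$ and $A_1$.

Inserting $x$ and $y$ in $D(V_i)$ along two copies of the core, displaced in the direction $v_1$, defines an associative product on $A_i$ with unit $1_i:=Z(D(V_i))$. It is commutative: for $i=0$ the two tubes can be moved around each other, and $A_1$ has dimension $2$.

We keep track of framings by drawing loops on surfaces. For a compact oriented surface $F$ with a real line bundle $L$, let $F_L:=D(\R^{n-3}\oplus L)$. An oriented simple closed curve in $F$ defines a loop in $F_L$, with $v_1$ the left normal in $F$ and $v_{n-1}$ the direction of $L$. This loop is well defined up to $r$. That causes no ambiguity for $n\ge4$, and for $n=3$ we use only trivialized $L$. Reversing the curve is the reparametrization which negates $t$ and $v_1$; we denote its action by $x\mapsto\bar x$.

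If the curve bounds a disc in $F$, it lies in a ball, so inserting $x\in A_0$ multiplies by a scalar $\ve(x)$. The scalar does not depend on which side the disc lies, as one sees from the equator of $F=S^2$ with $F_L\subset S^n$. Concentric curves show that $\ve$ is an algebra homomorphism. We put $\ve=0$ on $A_1$.

\subsection{The Hopf algebra}
Let $A:=A_0\times A_1$ if $n\ge4$, and $A:=A_0$ if $n=3$. In both cases $\dim A=4$.

Let $F$ be a disc with $k$ holes, with counterclockwise curves of types $i_1,\dots,i_k$ around the holes. Inserting along these curves defines a map
\[
j_k\colon A_{i_1}\otimes\dots\otimes A_{i_k}\to Z(\partial F_L).
\]
The double of $F_L$ is the connected sum of the doubles of the $D(V_{i_l})$. By \eqref{connectsum}, $j_k$ pulls the bilinear form back to $c^{1-k}$ times the product of the forms on the factors. So $j_k$ is injective, and $j_2$ is an isomorphism by counting dimensions.

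Let $P$ be the disc with two holes. Let $\gamma_1$ and $\gamma_2$ be the curves around the holes, and let $\gamma_3$ be the counterclockwise curve around both. For each pair of types, define $\Delta\colon A_{i_1+i_2}\to A_{i_1}\otimes A_{i_2}$ by $j_2\Delta x=Z(P_L;x_{\gamma_3})$. Together these give a map $\Delta\colon A\to A\otimes A$. Writing $\Delta x=\sum x'\otimes x''$, we have, for any embedding of $P_L$ away from the other insertions,
\begin{equation}\label{pants}
x_{\gamma_3}=\sum x'_{\gamma_1}x''_{\gamma_2}.
\end{equation}
Finally, put $\theta(x):=\ang{x,1_i}$ for $x\in A_i$, and $h:=Z(D^2\times S^{n-2})\in A_0$. Inserting $h$ along a loop performs surgery on it.

\begin{prop}\label{hopf}
$A$ is a Hopf algebra with coproduct $\Delta$, counit $\ve$ and antipode $x\mapsto\bar x$. It is the algebra of functions on a group $\Gamma$ of order $4$, and the type is a homomorphism $\Gamma\to\Z/2$. If $\delta_g$ is the indicator function of $g\in\Gamma$, then
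\[
\theta(\delta_g)=\frac1{\dim A_0},\qquad h=c\,(\dim A_0)\,\delta_1.
\]
\end{prop}

\begin{proof}
Inserting a unit does nothing, so $\Delta$ is unital. Applying \eqref{pants} to two parallel copies of $\gamma_3$, the inner one first, shows that $\Delta$ is multiplicative. In the disc with three holes, the curve around all of them can be expanded in two ways; as $j_3$ is injective, $\Delta$ is coassociative. Filling in a hole of $P$ gives the counit axioms. Capping off the outer boundary gives an annulus in which $\gamma_3$ bounds a disc and $\gamma_1$, $\gamma_2$ are oppositely oriented cores. This gives the antipode axioms. By Cartier's theorem, a finite-dimensional commutative Hopf algebra over $\C$ is reduced, hence is the algebra of functions on a finite group~\cite{Wat}.

An orientation-preserving diffeomorphism of $P$ exchanges the first hole with the outer boundary. It preserves $\gamma_2$ and takes $\gamma_3$ to the reverse of $\gamma_1$. Compute $\ang{Z(P_L;x_{\gamma_3}),j_2(1\otimes y)}$ once by \eqref{pants} and once by this diffeomorphism. We get
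\[
\sum\theta(x')\ang{x'',y}=\theta(\bar x)\ang{1,y}
\]
for all $y$, so $\sum\theta(x')x''=\theta(\bar x)1$. For $x=\delta_g$ this says that $\theta(\delta_{gk^{-1}})=\theta(\delta_{g^{-1}})$ for all $k\in\Gamma$. Thus $\theta(\delta_g)$ is independent of $g$, and its value follows from $\theta(1_0)=Z(S^1\times S^{n-1})=1$.

After surgery on one of two parallel loops, the other bounds a disc compatible with its framing. So $xh=\ve(x)h$, and $h$ is a multiple of $\delta_1$. The multiple is determined by $\theta(h)=Z(S^n)=c$.
\end{proof}

\begin{lem}\label{local}
Let $\Phi\colon A\to A$ be the twist $\tau$ or, if $n=3$, the operator which encircles a loop by a meridian carrying a fixed insertion. Then $\Delta\Phi=(\Phi\otimes\id)\Delta$, so $\Phi x=\sum\ve(\Phi x')x''$.
\end{lem}

\begin{proof}
Let $D\subset P_L$ be the $(n-1)$-disc over an arc from the first hole to the outer boundary. The loops $\gamma_1$ and $\gamma_3$ cross $D$ once, in the same direction, and $\gamma_2$ misses it. Consider the operator on $Z(\partial P_L)$ given by twisting along $\partial D$, respectively by inserting along $\partial D$ in a collar. The twist extends over $P_L$ as a twist along $D$, and $\partial D$ can be shrunk to a meridian of $\gamma_1$ or of $\gamma_3$. So in both cases the operator sends $j_2(x\otimes y)$ to $j_2(\Phi x\otimes y)$, and sends $Z(P_L;x_{\gamma_3})$ to $Z(P_L;(\Phi x)_{\gamma_3})$.
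\end{proof}

\begin{lem}\label{reparam}
Let $n\ge4$. Then $\kappa$ acts trivially on $A$, and $\tau$ acts as translation by an element of $\Gamma$ of type $0$. If $n\ge5$, then $\tau$ acts trivially.
\end{lem}

\begin{proof}
We may choose $\tau$ to fix the coordinate $v_1$. Then $\tau$ and $\kappa$ both act by algebra automorphisms, and Lemma~\ref{local} shows that $\tau$ is a translation.

Write $V_i=\R^2\oplus V'$, using the coordinates $v_1$ and $v_2$. Let $f=\kappa$, or let $f=\tau$ with $n\ge5$. Then we may take $f=\id\oplus f'$, since $\pi_1\mathrm{SO}(n-3)\to\pi_1\mathrm{SO}(n-1)$ is onto for $n\ge5$. If $f$ acts nontrivially on $A_i\cong\C\times\C$, there is an element $u$ with $u^2=1$ and $fu=-u$.

Let $Y$ be the mapping torus of $f'\oplus\id$ on $S(V'\oplus\R)$. It is a connected $(n-1)$-manifold which bounds a disc bundle, so $Z(Y)\ne0$. The north pole section in one fiber of $Y\to S^1$ defines a loop $\gamma$ in $Y\times[0,1]$, with $v_1$ along $[0,1]$ and $v_2$ along the base. Sliding $\gamma$ around the base reparametrizes it by $f^{\pm1}$. So the operator $u_\gamma$ on $Z(Y)$ equals its own negative. But its square is the identity, a contradiction.
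\end{proof}

\section{Low-energy limits}\label{limits}

\subsection{Dimension three}

\begin{thm}\label{dim3}
Let $n=3$. If the state spaces of a TQFT $Z$ on $S^2$, $\RP^2$, $K$, $T^2$ and the orientable surface of genus $2$ have dimensions $1$, $1$, $2$, $4$ and $16$, then $Z\cong\DS$.
\end{thm}

\begin{proof}
The results of \S\ref{lines} apply. Let $G$ be the group of characters of $\Gamma$, which is a basis of $A_0$. For $g\in G$,
\[
\ve(g)=1,\qquad\bar g=g^{-1},\qquad g_{\gamma_3}=g_{\gamma_1}g_{\gamma_2},\qquad\text{and}\qquad h=c\sum_{g\in G}g.
\]
A loop of type $0$ is a framed directed knot with an orientation of its neighborhood, which we call its local orientation. The third identity lets us band-sum two loops with the same label along any arc on which their local orientations agree.

\emph{Step 1: twisting and crossing.} By Lemma~\ref{local}, $\tau g=q(g)g$ for a scalar $q(g)$. Likewise, encircling $g$ by a positive untwisted meridian, with label $g'$ and the same local orientation, multiplies it by a scalar $B(g,g')$. The value of the labelled Hopf link in $S^3$ is $cB(g,g')$. Hence $B$ is symmetric, and it is multiplicative in each variable by fusing parallel meridians. It is nondegenerate because the complement of the Hopf link is $T^2\times[0,1]$.

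A crossing change is a band sum with a meridian. So changing a crossing between strands labelled $g$ and $g'$, with the same local orientation, multiplies by $B(g,g')^{\pm1}$; here the framings are carried along. Applying this to a curl gives $q(g)^2=B(g,g)^{\pm1}$.

\emph{Step 2: the labels.} Reflecting $P\times[-1,1]$ shows that $r$ is a Hopf algebra automorphism, so it acts on $G$. By \eqref{tracer} it fixes exactly two elements. Taking mirror images gives $q(rg)=q(g)^{-1}$ and $B(rg,rg')=B(g,g')^{-1}$. If $G$ were cyclic with generator $g$, then $rg=g^{\pm1}$ would force $B(g,g)=\pm1$, and $B$ would be degenerate. So $G=\{1,s,s',ss'\}\cong(\Z/2)^2$ with $s'=rs$, and $B$ takes values $\pm1$.

We claim that $B(s,s')=1$. In $\RP^2\times\R$, consider a thickened M\"obius band with coordinates $(t,u,z)$, where $(t+1,u,z)\sim(t,-u,z)$. For $-1\le u\le1$, take the curve
\[
t\mapsto\bigl(t,\;u,\;(1-u^2)\cos\pi t\bigr),\qquad t\in\R/2\Z,
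\]
framed by $\partial_u$ and $\partial_z$ and labelled $s$. These curves are embedded except for one double point, at $u=0$ and $t\in\{1/2,3/2\}$. There two strands with opposite local orientations pass through each other, which contributes the factor $B(s,s')$. For $u=\pm1$ the curve bounds a disc in $\RP^2\times\{0\}$, so it acts on $Z(\RP^2)$ as the identity. Since $Z(\RP^2)\ne0$, the claim follows.

Nondegeneracy now gives $B(s,s)=-1$. After exchanging $s$ and $s'$ if necessary, $q(s)=\sqrt{-1}$. So the factors for twists and crossing changes are the same for all $Z$ as in the theorem. Call a number \emph{universal} if it has this property.

\emph{Step 3: links.} Let $W_0$ be the nonorientable $S^2$-bundle over $S^1$, so $Z(W_0)=1$. We show that the value of every link in $W_0$ with all components of type $0$ and labelled $s$ is universal. The local orientation lifts each component to the orientation cover $S^1\times S^2$, where it has a class $k\in\pi_1(S^1\times S^2)=\Z$. A homotopy of the lifts is realized by isotopies, crossing changes and twists. So up to a nonzero universal factor, the value depends only on the list of these classes. We may replace two entries $k,k'$ by $k+k'$, or conversely, by a band sum. We may replace $k$ by $-k$, as $\bar s=s$, and we may delete an entry $0$. If $\sum k$ is even, these moves empty the list.

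If $\sum k$ is odd, choose a fiber sphere transverse to the link, with an orientation of its neighborhood. Insert a small circle in this sphere labelled $s$, and slide it across the sphere until it is small again. The crossings contribute $(-1)^{\sum k}=-1$, so the value is $0$.

\emph{Step 4: closed manifolds.} We have $h=c(1+s)(1+s')$, and a loop labelled $s'$ is a loop labelled $s$ with the opposite local orientation. So surgery on an $l$-component framed link in $W_0$ gives a manifold whose partition function is $c^l$ times a universal number. Surgery on a $1$-framed unknot gives $W_0$ back, so $c$ is universal. By Lickorish's theorem~\cite{Lic}, every closed connected nonorientable $3$-manifold is obtained from $W_0$ by surgery on a framed link. For connected orientable $W$ we have $Z(W)=cZ(W\#W_0)$. Thus all partition functions are universal. As $\DS$ satisfies the hypothesis, they agree with those of $\DS$, and Proposition~\ref{rigid} applies.
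\end{proof}

\subsection{Recovering the gauge field}
Now let $n\ge4$, and let $Z$ capture the ground states. We compare its line operators with those of a model theory, whose set of fields on a compact $n$-manifold $W$ we denote $\cF(W)$.
\begin{itemize}
\item If $\tau$ acts trivially on $A$, the model is $\DS$, and $\cF(W):=H^1(W)$.
\item Otherwise $n=4$ by Lemma~\ref{reparam}. The model is $\ZP$, and $\cF(W)$ is the set of isomorphism classes of pin$^-$ structures.
\end{itemize}
In the model, a function $x$ on $\cF(D(V_i))$ defines an element of $A_i$, by weighting the sum over fields on $D(V_i)$. Inserting it along $\gamma$ weights each field $a$ by $x(\gamma^*a)$. Fields on a $1$-handlebody correspond bijectively to fields on its boundary. So in the model $\Gamma=\cF(D(V_0))\sqcup\cF(D(V_1))$, reparametrizations act by pullback, and the group law is restriction of fields from $P_L$ to $\gamma_3$. The identity of $\Gamma$ is the field which extends over a $2$-handle. The twist $\tau$ fixes both elements of $H^1(D(V_0))$, and exchanges the two pin$^-$ structures.

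Hence $r$, $\kappa$ and $\tau$ act in the same way for $Z$ and for the model: the first two trivially, and $\tau$ by the same translation of type $0$. Inversion in $\Gamma$ is a reparametrization, so on each $V_i$ it is a fixed word in these generators. It is therefore trivial for both theories or for neither. A group of order $4$ with a surjection to $\Z/2$ is determined by whether inversion is trivial. So we can, and do, identify the Hopf algebras of the two theories, compatibly with types and reparametrizations.

\begin{lem}\label{wilson}
For each closed $W$ there is a unique function $a\mapsto Z(W,a)$ on $\cF(W)$ such that, for all loops $\gamma_1,\dots,\gamma_k$ and labels $x^1,\dots,x^k$,
\[
Z(W;x^1_{\gamma_1}\cdots x^k_{\gamma_k})=\sum_{a\in\cF(W)}Z(W,a)\prod_l x^l(\gamma_l^*a).
\]
Moreover, for compact $W$, every function on $\cF(W)$ is a linear combination of products $\prod_l x^l(\gamma_l^*a)$.
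\end{lem}

\begin{proof}
For compact $W$, let $\cL(W)$ be the commutative algebra generated by symbols $x_\gamma$, with the following relations. The map $x\mapsto x_\gamma$ is an algebra homomorphism; the symbols are compatible with isotopy and reparametrization; \eqref{pants} holds; and $x_\gamma=\ve(x)$ if $\gamma$ bounds a disc in an embedded $F_L$. As $n\ge4$, finitely many loops can be made disjoint, uniquely up to isotopy, and can be pushed off any given graph or $2$-disc. So for closed $W$, insertion defines a linear functional on $\cL(W)$. By the description of the model, $x_\gamma\mapsto(a\mapsto x(\gamma^*a))$ defines a homomorphism $\cL(W)\to\C^{\cF(W)}$. It suffices to show that this is an isomorphism.

We may assume that $W$ is connected. Choose a handle decomposition with one $0$-handle, and let $W^1$ be its union with the $1$-handles. Choose loops of types $i_1,\dots,i_k$ freely generating $\pi_1(W^1)$. Homotopic embedded circles are isotopic, so every loop in $W$ is, up to isotopy and reparametrization, an iterated band sum of these. By \eqref{pants}, the map
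\[
\C^{\cF(W^1)}=A_{i_1}\otimes\dots\otimes A_{i_k}\to\cL(W)
\]
is onto, and its composite with $\cL(W)\to\C^{\cF(W)}$ is restriction. Applied to $W^1$ itself, this shows that $\cL(W^1)\cong\C^{\cF(W^1)}$.

The map $\cL(W^1)\to\cL(W)$ kills $x_\gamma-\ve(x)$ for the attaching loop $\gamma$ of each $2$-handle. The quotient of $\C^{\cF(W^1)}$ by these elements is $\C^{\cF(W)}$, since a field on $W^1$ extends to $W$ exactly when it extends over each $2$-handle, and then extends uniquely. So there is a surjection $\C^{\cF(W)}\to\cL(W)$ whose composite with $\cL(W)\to\C^{\cF(W)}$ is the identity.
\end{proof}

\begin{prop}\label{recognition}
Let $n\ge4$, and let $Z$ capture the ground states. Then $Z\cong Z_\omega\otimes\Eu_\lambda$ for some $\omega$ and $\lambda$, or $n=4$ and $Z\cong\ZP\otimes\Eu_\lambda$ for some $\lambda$.
\end{prop}

\begin{proof}
If $n$ is even, tensor $Z$ with an Euler theory so that $c=1/2$. Put $\mu:=2c$ and $z(W,a):=|H^0(W)|\,Z(W,a)$. The function $z$ is invariant under diffeomorphisms and multiplicative under disjoint union. We show that it is a bordism invariant.

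Let $W'$ be obtained from $W$ by surgery on $S^k\times D^{n-k}$, where $-1\le k\le n$. Suppose that $a\in\cF(W)$ and $a'\in\cF(W')$ agree on the common complement $C$. We claim that
\begin{equation}\label{surgery}
z(W',a')=c_k\,z(W,a)
\end{equation}
for a nonzero constant $c_k$. The inverse operation is a surgery on $S^{n-1-k}$, so it suffices to treat $k\le n-3$.
\begin{itemize}
\item If $k=-1$, then $W'=W\sqcup S^n$, and $c_{-1}=\mu$.
\item If $k=0$, then $W'$ is obtained by a connected sum of two components, or by a connected sum with an $S^{n-1}$-bundle over $S^1$. In the first case, \eqref{connectsum} gives a factor $1/c$, and $|H^0|$ is halved. In the second, \eqref{connectsum} gives a factor $\theta(\delta_g)/c=1/(2c)$. So $c_0=\mu^{-1}$.
\item If $k=1$, let $\gamma$ be the surgery loop. Then $\cF(C)=\cF(W)$, and $\cF(W')$ is the subset where $\gamma^*a=1$. By Lemma~\ref{wilson}, some combination $x$ of insertions in $C$ represents the indicator function of $a$. As $h=\mu\delta_1$, we get $Z(W',a')=Z(W';x)=Z(W;h_\gamma x)=\mu Z(W,a)$. So $c_1=\mu$.
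\item If $2\le k\le n-3$, then $\cF(W)=\cF(C)=\cF(W')$. The space $Z(S^k\times S^{n-1-k})$ is a line. The vectors of $S^k\times D^{n-k}$ and $D^{k+1}\times S^{n-1-k}$ in it are nonzero, since both manifolds embed in the cylinder on their boundary. Using insertions in $C$ as before, \eqref{surgery} holds with $c_k$ the ratio of these vectors.
\end{itemize}

A cancelling pair of handles on $S^n\times[0,1]$ shows that $c_{k-1}c_k=1$ for $0\le k\le n$. So $c_k=\mu^{(-1)^{k+1}}$. Decomposing a bordism $X\colon(W,a)\to(W',a')$ into handles, we find that $z(W',a')=\mu^{\chi(X,W)}z(W,a)$. For even $n$ we arranged that $\mu=1$. For odd $n$, the bordism $\RP^{n+1}\colon\varnothing\to\varnothing$ with $a=0$ shows that $\mu=1$. Thus $z$ is a character of the bordism group of fields.

If $\cF=H^1$, then $z=z_\omega$ for some $\omega$. By Lemma~\ref{wilson} and \eqref{partition}, $Z$ and $Z_\omega$ have the same partition functions, and Proposition~\ref{rigid} gives $Z\cong Z_\omega$.

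In the pin$^-$ case, $z=1$ because $\Omega_4^{\mathrm{Pin}^-}=0$. So $Z$ and $\ZP$ agree on all closed manifolds with insertions. We finish as in the universal construction of~\cite{BHMV}. Every pin$^-$ structure on a closed $3$-manifold $M$ bounds. By the last part of Lemma~\ref{wilson}, the vectors $\ZP(W;x)$ with $\partial W=M$ therefore span $\ZP(M)$. The vectors $Z(W;x)$ have the same pairings with each other, and $\dim Z(M)=\dim\ZP(M)$. So $\ZP(W;x)\mapsto Z(W;x)$ defines an isomorphism $\ZP(M)\to Z(M)$. These isomorphisms commute with bordisms and disjoint unions.
\end{proof}

\subsection{The classification}
It remains to determine the Lagrangian. The available data are sums over all fields, and we use surgery to isolate their terms. Let $T$ be an involution of a connected $(n-1)$-manifold $M$. Each $T$-invariant class $b\in H^1(M)$ has two extensions $a$ and $a+\xi$ to $M_T$. Put
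\[
t_\omega(b):=\tfrac12\bigl(z_\omega(M_T,a)+z_\omega(M_T,a+\xi)\bigr),
\]
so that $Z_\omega(M_T)=\sum_bt_\omega(b)$. By \eqref{transgression}, $t_\omega(b)\ne0$ exactly when $b$ is permitted.

\begin{lem}\label{separate}
Let $n\ge5$. Consider either the class of pairs $(M,\id)$, or the class of pairs $(M,T)$ whose fixed set has codimension at least $2$; in both cases $M$ is connected. If $Z_\omega(M_T)=Z_{\omega'}(M_T)$ for all pairs in the class, then for every such pair and every invariant $b$,
\[
t_\omega(b)+t_\omega(b+w_1)=t_{\omega'}(b)+t_{\omega'}(b+w_1).
\]
\end{lem}

\begin{proof}
Put $d:=t_\omega-t_{\omega'}$, so that $\sum_bd(b)=0$. Let $\gamma$ be an orientation-preserving circle in $M$. In the first case, do surgery on $\gamma$. In the second, general position makes $\gamma$ disjoint from $T\gamma$, and we do equivariant surgery on both. The result is a pair $(M',T')$ in the same class.

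The trace $X$ of the surgery is obtained from $M$ by attaching $2$-handles, and from $M'$ by attaching handles of index $n-2\ge3$. So it identifies the invariant classes on $M'$ with the invariant classes on $M$ which vanish on $\gamma$, and it matches the classes $w_1$. The mapping torus of the involution on $X$ is a bordism showing that this identification preserves $d$. Hence $d$ sums to zero over the invariant classes with $b(\gamma)=0$.

By induction on the codimension, $d$ sums to zero over every subspace of invariant classes which contains $w_1$. Subtracting the sums over $\ang{w_1,b}$ and $\ang{w_1}$, when these differ, shows that $d$ sums to zero over the coset $b+\ang{w_1}$. This is the claim.
\end{proof}

\begin{thm}\label{classification}
Let $n\ge 3$. A TQFT $Z$ captures the ground states of the GDS model if and only if, for some $\lambda\in\C^\times$, either
\begin{enumerate}
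\item $Z\cong Z_{\beta+\eta}\otimes\Eu_\lambda$, where $\eta$ is a polynomial in $\alpha^2$ and the Stiefel-Whitney classes, or
\item $n=4$ and $Z\cong\ZP\otimes\Eu_\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
For $\eta$ as in (1) we have $\dot\eta=0$, so $Z_{\beta+\eta}$ and $Z_\beta$ have the same permitted classes. Together with \eqref{traceZ} and the description of $\ZP$, this shows that the listed theories capture the ground states. For the converse, by Theorem~\ref{dim3} and Proposition~\ref{recognition} we may assume that $n\ge4$ and $Z=Z_\omega$.

We first arrange that $z_{\dot\omega}=z_{\dot\beta}$. If $n$ is even, this holds because every class must be permitted. Let $n$ be odd, and let $\iota$ be the automorphism $(M,b)\mapsto(M,b+w_1)$ of $N_{n-1}$. For $T=\id$ we have $t_\omega(b)=(1+z_{\dot\omega}(M,b))/2$. Every element of $N_{n-1}$ has a connected representative, so Lemma~\ref{separate} gives
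\[
z_{\dot\omega}+z_{\dot\omega}\circ\iota=z_{\dot\beta}+z_{\dot\beta}\circ\iota.
\]
By linear independence of characters, $z_{\dot\omega}$ is $z_{\dot\beta}$ or $z_{\dot\beta}\circ\iota$. In the second case, substitute $\alpha+w_1$ for $\alpha$ in $\omega$. This does not change \eqref{partition}, so by Proposition~\ref{rigid} it does not change $Z_\omega$; see also~\cite[\S3.2]{Deb}.

Put $\eta:=\omega+\beta$, so that $z_{\dot\eta}=1$. For each $m$, choose a subspace $J_m\subset H^m(B\mathrm O)$ which maps isomorphically to the dual of $\fN_m$. Then each character of $N_m$ is represented by a unique class $\sum_jp_j\alpha^j$ with $p_j\in J_{m-j}$. Indeed, if $j$ is the smallest index with $p_j\ne0$, the class evaluates on $\RP^j\times Y$, with $a$ the generator from $\RP^j$, as $p_j$ does on $Y$. This proves uniqueness, and existence follows by counting dimensions.

By \eqref{transgression}, $z_{\dot\eta}$ depends only on $z_\eta$, and by Proposition~\ref{rigid} so does $Z_{\beta+\eta}$. We may therefore take $\eta$ in this normal form. Then $\dot\eta=\sum_{j\text{ odd}}p_j\alpha^{j-1}$ is also in normal form. Since $z_{\dot\eta}=1$, we conclude that $p_j=0$ for odd $j$.
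\end{proof}

\subsection{Symmetries and uniqueness}

\begin{thm}\label{uniqueness}
Let $n\ge 3$. For a TQFT $Z$, the following are equivalent.
\begin{enumerate}
\item $Z$ captures the ground states of the GDS model equivariantly for each involution of the lattice.
\item $Z$ captures them equivariantly for each finite group of symmetries of the lattice.
\item For each closed $(n-1)$-manifold $M$, the representations $Z(M)$ and $\DS(M)$ of the mapping class group of $M$ are isomorphic.
\item $Z\cong\DS\otimes\Eu_\lambda$ for some $\lambda\in\C^\times$.
\end{enumerate}
\end{thm}

\begin{proof}
Mapping classes act trivially in an Euler theory, so (4) implies (3). By \eqref{traceZ} and character theory, (3) implies (2), which contains (1).

Assume (1). By Illman's theorem~\cite{Ill}, every smooth action of a finite group on a closed manifold is simplicial for some smooth triangulation. So \eqref{traceZ} gives
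\begin{equation}\label{agree}
Z(M_T)=\DS(M_T)\quad\text{for every smooth involution $T$.}
\end{equation}
The case $n=3$ is Theorem~\ref{dim3}. For $n=4$, the manifold $K\times\RP^2$ is the mapping torus of an involution and has $w_2+w_1^2\ne0$. So $\ZP$ vanishes on it, whereas $\DS$ does not. By Theorem~\ref{classification}, after removing an Euler factor we may assume that $n\ge4$ and $Z=Z_{\beta+\eta}$, with $\eta$ a polynomial in $\alpha^2$ and the Stiefel-Whitney classes.

\emph{Even $n$.} Here $z_\beta=1$, so \eqref{partition} and \eqref{agree} force $z_\eta(M_T,a)=1$ for all involutions $T$ and all $a$. For $k\ge1$, let $R_k$ be the mapping torus of a reflection of $\RP^{k-1}$. It is the projectivization of $L_1\oplus\R^{k-1}$ over $\RP^1$, and its tautological class satisfies $y^k=\xi y^{k-1}\ne0$. So the point and the $(R_k,y)$ form a basis of $N_*$ over $\fN_*$. The ring $\fN_*$ is generated by $\RP^2$ and the $Q_m$ of Lemma~\ref{generators}. Hence $N_n$ is spanned by $((\RP^2)^{n/2},0)$ together with classes carried by mapping tori of involutions. It follows that $z_\eta$ is $1$ or $(-1)^\chi$. By Proposition~\ref{rigid}, $Z\cong\DS\otimes\Eu_{\pm1}$.

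\emph{Odd $n\ge5$.} We show that $z_\eta=1$; Proposition~\ref{rigid} then finishes the proof. Let $\zeta$ denote the generator of $H^1$ of a real projective space. As a basis of $N_*$ over $\fN_*$, take $(\RP^k,\zeta)$ for even $k$ and $(S^1\times\RP^{k-1},\xi+\zeta)$ for odd $k$. Since $\dot\eta=0$, equation \eqref{transgression} shows that $z_\eta$ is trivial on all pairs $(S^1\times Y,b+\xi)$ with $b\in H^1(Y)$, as well as on the bounding pairs $(S^1\times Y,b)$. This takes care of odd $k$. For even $k$, the coefficient has odd degree, so each of its monomials contains a generator $Q_m$ with $m$ odd. By Lemma~\ref{generators}, it therefore suffices to prove that $z_\eta(M_T,a)=1$ whenever $M$ is connected and $T$ has a nonempty fixed set of codimension at least $2$.

Let $b=a|_M$. We have $t_{\beta+\eta}(b)=t_\beta(b)\,z_\eta(M_T,a)$. If $b$ is permitted and $b+w_1$ is not, then Lemma~\ref{separate} reads $t_\beta(b)\,z_\eta(M_T,a)=t_\beta(b)\ne0$, and we are done. We reduce to this case by changing the pair of signs
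\[
\pi(M,b):=\bigl(z_{\dot\beta}(M,b),\,z_{\dot\beta}(M,b+w_1)\bigr),
\]
which is a homomorphism $N_{n-1}\to\{\pm1\}^2$.

Let $M'=\RP^{n-1}$, and let $T'$ be a rotation through $\pi$ in a $2$-plane. Its fixed set $\RP^1\sqcup\RP^{n-3}$ has codimension at least $2$. Its mapping torus is $S^1\times M'$, on which $z_\eta$ is trivial for every class. On $M'$ we have $w=(1+\zeta)^n$ and $w_1=\zeta$. The formula for $\dot\beta$ gives $\pi(M',0)=(-1,1)$ and $\pi(M',\zeta)=(1,-1)$, and these generate $\{\pm1\}^2$.

Choose non-fixed points $p\in M$ and $p'\in M'$ close to the fixed sets. Join $M$ to $M'$ equivariantly by two $1$-handles, from $p$ to $p'$ and from $Tp$ to $T'p'$. The resulting connected manifold has an involution whose fixed set is the union of the old ones. On mapping tori, this operation attaches $S^1\times D^1\times D^{n-1}$ along the closed orbits through $p$ and $p'$. Each of these orbits is homotopic to twice the orbit of a fixed point, so every class in $H^1$ vanishes on it. Hence $a$ and any class $a'$ on $M'_{T'}$ extend together over the bordism. The operation therefore leaves $z_\eta(M_T,a)$ unchanged and multiplies $\pi(M,b)$ by $\pi(M',a'|_{M'})$. After at most two such operations, $\pi(M,b)=(1,-1)$, as required.
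\end{proof}

\section{Calculations}\label{calcs}

We end with examples showing that the hypotheses and the exceptions in our theorems are needed.

\begin{exm}
For even $n$, \eqref{partition} gives $(\DS\otimes\Eu_\lambda)(\RP^n)=\lambda$. So the theories in Theorem~\ref{uniqueness}(4) are pairwise nonisomorphic.
\end{exm}

\begin{exm}
Let $n=5$. The groups $\fN_1$ and $\fN_3$ vanish, and $\fN_5\cong\Z/2$ is detected by $w_2w_3$. By Theorem~\ref{classification}, exactly two TQFTs capture the ground states, namely $\DS$ and $Z_{\beta+w_2w_3}$. They take the values $1/2$ and $-1/2$ on the simply connected manifold $\mathrm{SU}(3)/\mathrm{SO}(3)$. For $n=4$, the theories $\ZP\otimes\Eu_\lambda$ are not of the form in Theorem~\ref{classification}(1), because the twist $\tau$ acts nontrivially on their state space for $S^1\times S^2$.
\end{exm}

\begin{exm}\label{correction}
Let $n$ be even, and let $\omega$ be the degree-$n$ part of $w\alpha/(1+\alpha^2)$. The remark ending \cite[\S4.2]{Deb} states that $Z_\omega$ and $\DS$ are nonisomorphic but have equivariantly isomorphic state spaces. The state spaces are indeed isomorphic, since $\omega+\beta$ is the degree-$n$ part of $w\alpha^2/(1+\alpha^2)$. But the isomorphism cannot be equivariant. Let $W=K\times\RP^{n-2}$, the mapping torus of a reflection of the first factor of $S^1\times\RP^{n-2}$. Let $a$ be pulled back from a class on $K$ with $w_1(K)\,a\ne0$. Then
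\[
\omega(W,a)=w_{n-1}(W)\,a=w_{n-2}(\RP^{n-2})\,w_1(K)\,a\ne0,
\]
so $Z_\omega(W)<\DS(W)$. The reflection thus has different traces in the two theories.
\end{exm}

\begin{exm}\label{dim2}
For $n=2$, the space $\DS(S^1)$ has dimension $2$, and the reflection acts trivially on it. The same holds for every direct sum $\Eu_{\lambda}\oplus\Eu_{\lambda'}$, so all these theories satisfy conditions (1)--(3) of Theorem~\ref{uniqueness}. Such a sum takes the values $\lambda+\lambda'$ on $\RP^2$ and $\lambda^2+\lambda'^2$ on $S^2$. For $\lambda\ne\lambda'$ it violates the identity $Z(\RP^2)^2=2Z(S^2)$, and it does not vanish on $\RP^2$ unless $\lambda'=-\lambda$. By \eqref{partition}, every $Z_\omega\otimes\Eu_\mu$ either satisfies this identity or vanishes on $\RP^2$. So both main theorems fail in dimension $2$.
\end{exm}

\begin{rem}
For $n\ge4$, Theorems~\ref{classification} and~\ref{uniqueness} also hold for the toric code, with $\beta$ replaced by $0$. Formula \eqref{traceZ} is proved in the same way, without signs, and the dimensions listed at the start of \S\ref{lines} are unchanged. As the action is trivial, the arguments given above for even $n$ then apply for all $n\ge4$.
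\end{rem}

\end{document}
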